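\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Independent sets in Abelian Cayley graphs]{A short proof of the bound on independent sets in Abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Potukuchi and Yepremyan proved that a connected Abelian Cayley graph with $2n$ vertices and degree $\Omega(\log n\,(\log\log n)^{11})$ has at most $2^{n+1}(1+o(1))$ independent sets. We give a short, self-contained proof that needs only degree $2000\log n$, which is optimal up to the constant. The proof uses a random translate of one small tree and a standard greedy container step. It needs no results from additive combinatorics.
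\end{abstract}

\maketitle

\section{Introduction}

Write $i(G)$ for the number of \emph{independent sets} of a graph $G$, that is, of vertex sets spanning no edge. If $G$ is a $d$-regular bipartite graph on $2n$ vertices, the subsets of its two sides already give $i(G)\geq 2^{n+1}-1$. Answering a question of Granville, Alon~\cite{Alon} showed that every $d$-regular graph on $2n$ vertices has $i(G)\leq 2^{(1+o(1))n}$ as $d\to\infty$. The sharp bound $(2^{d+1}-1)^{n/d}$, attained by disjoint copies of $K_{d,d}$, is due to Kahn~\cite{Kahn} for bipartite graphs and to Zhao~\cite{Zhao} in general.

For graphs that expand well, $i(G)$ can be much closer to the trivial lower bound. The classical example is the hypercube, for which Korshunov and Sapozhenko~\cite{KS} obtained $i(G)=(\sqrt e+o(1))2^{n+1}$. Sapozhenko's graph container method~\cite{Sap} (see~\cite{Gal19} for an exposition) has become the standard tool for such estimates. Recent versions and applications, all under expansion hypotheses, can be found in~\cite{CEGK,JMP}.

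Abelian Cayley graphs may expand poorly and may have large codegrees. Potukuchi and Yepremyan~\cite{PY} nevertheless proved that $i(\Gamma)\leq 2^{n+1}(1+o(1))$ for every connected Abelian Cayley graph $\Gamma$ on $2n$ vertices with degree $\Omega(\log n\,(\log\log n)^{11})$. They combined Sapozhenko's method with the Pl\"unnecke--Ruzsa inequality and a theorem of Olson, and we know of no other proof of their result.

More recently, Hadas and Peled~\cite{HP} used entropy to bound $i(G)$ for regular bipartite graphs that carry a suitable random connected subgraph. Their bound on $\log i(G)$ contains an unspecified additive constant, so it does not give the factor $2+o(1)$. Their use of the random subgraph is, however, the closest precedent we know for the main step below.

\section{Our results}

Let $\cF$ be an Abelian group of order $2n$, and let $D=-D$ be a subset of $\cF\setminus\{0\}$ of size $d$. The \emph{Cayley graph} $\Gamma$ has vertex set $\cF$, and joins $x$ to $x+s$ for all $x\in\cF$ and $s\in D$. Logarithms are to base $2$, and asymptotic notation refers to $n\to\infty$.

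\begin{theorem}\label{thm:main}
If $\Gamma$ is a connected Abelian Cayley graph on $2n$ vertices with degree $d\geq 2000\log n$, then
\[
i(\Gamma)\leq 2^{n+1}\bigl(1+O(2^{-d/100})\bigr)=2^{n+1}(1+o(1)).
\]
\end{theorem}

This contains the main theorem of~\cite{PY}, and it reaches the order $\log n$ that was left open there. It was conjectured in~\cite{PY} that degree $(2+\epsilon)\log n$ suffices. We have not optimized our constant, but Appendix~\ref{sec:example} shows that no constant below $4$ works.

We sort the independent sets by how far they can be extended. Let $\cI_t$ be the family of independent sets $I$ such that a largest independent set containing $I$ has size exactly $n-t$. Theorem~\ref{thm:main} rests on the following estimate.

\begin{lemma}\label{lem:main}
If $\Gamma$ is a connected Abelian Cayley graph on $2n$ vertices with degree $d$, then for every integer $t\geq d/4$,
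\[
|\cI_t|\leq (2n+1)^{147t/d}\cdot 2^{\,n-0.12t}.
\]
\end{lemma}

\subsection*{Remark}
The proof in~\cite{PY} thins the generating set, passes to a bipartite graph, splits sets into $2$-linked components, and approximates each component in three rounds. Most of the work lies in the first two rounds. Here all of this, up to the last round, is replaced by one averaging argument over the translates of a tree (Lemma~\ref{lem:rough}).

Several ideas are borrowed. Describing a cut by the few edges in which it meets a tree goes back to Karger~\cite{Karger}, and Hadas and Peled~\cite{HP} use a random connected subgraph to encode coarse information about an independent set. Claim~\ref{claim:greedy} is the greedy step of Kleitman and Winston~\cite{KW}, in a form due to Sapozhenko (see~\cite[Lemma~2.3]{Gal09}). Applying it twice parallels the two stages of the $\psi$-approximation in~\cite{Sap,Gal19}. Finally, counting inside a container by comparison with one fixed set is an idea of Kahn and Park~\cite{KP}. Everything we use is proved below.

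\subsection{Organization}
Section~\ref{sec:prelim} contains two elementary observations and deduces Theorem~\ref{thm:main} from Lemma~\ref{lem:main}. Section~\ref{sec:mainlem} proves Lemma~\ref{lem:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is connected. For $A\subseteq\cF$ we write $N(A)=A+D$ for the set of neighbors of $A$. We will use that a set with at most $2n$ elements has at most $(2n+1)^k$ subsets of size at most $k$, for every real $k\geq0$.

Given an independent set $M$, call an edge \emph{vacant} (for $M$) if neither of its ends lies in $M$. Every other edge has exactly one end in $M$.

\begin{fact}\label{fact:vacant}
Let $M$ be an independent set of size $n-t$.
\begin{enumerate}
\item For each $s\in D$, the set $U_s:=\{x\in\cF : x\notin M,\ x+s\notin M\}$ has size $2t$. In particular, $t\geq 0$.
\item There are exactly $td$ vacant edges.
\item If $e$ is an edge and $z\in\cF$ is uniformly random, then $e+z$ is vacant with probability $t/n$.
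\end{enumerate}
\end{fact}

\begin{proof}
The set $U_s$ is the complement of the disjoint union of $M$ and $M-s$, which gives (1). The sum $\sum_{s\in D}|U_s|$ counts each vacant edge twice, which gives (2). If $e=\{x,x+s\}$, then $e+z$ is vacant exactly when $x+z\in U_s$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:gap}
If $M$ is a maximal independent set of size $n-t$ and $t>0$, then $t\geq d/4$.
\end{lemma}

\begin{proof}
Since $t>0$, there is a vacant edge $uv$. By maximality, there are $r,s\in D$ with $u+r\in M$ and $v+s\in M$. Let $w\in D$. The vertices $u+w$ and $v+w$ are adjacent, so at least one of them lies outside $M$. If $u+w\notin M$, then $u+w\in U_r$, because $u+w+r$ is a neighbor of $u+r\in M$. In the same way, if $v+w\notin M$, then $v+w\in U_s$. Hence $D\subseteq (U_r-u)\cup(U_s-v)$, and $d\leq 4t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}}

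An independent set of size $n$ has no vacant edge, so it is one side of a bipartition of $\Gamma$. As $\Gamma$ is connected, there are at most two such sets, and so $|\cI_0|\leq 2^{n+1}$. By Lemma~\ref{lem:gap}, $\cI_t$ is empty for $0<t<d/4$.

For large $n$ we have $147\log(2n+1)\leq 160\log n\leq 0.08d$. Lemma~\ref{lem:main} then gives $|\cI_t|\leq 2^{n-0.04t}$ for all $t\geq d/4$. Therefore
\[
i(\Gamma)=\sum_{t\geq0}|\cI_t|\leq 2^{n+1}+\sum_{t\geq d/4}2^{n-0.04t}=2^{n+1}\bigl(1+O(2^{-d/100})\bigr).
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Lemma~\ref{lem:main}}\label{sec:mainlem}

Fix an integer $t\geq d/4$. The proof has two components. The first locates every independent set of size $n-t$ up to an error of $O(t)$ vertices.

\begin{lemma}\label{lem:rough}
There is a family $\cC_1$ of at most $(2n+1)^{18t/d}$ subsets of $\cF$ such that every independent set $M$ of size $n-t$ satisfies $|M\triangle Z|\leq 10t$ for some $Z\in\cC_1$.
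\end{lemma}

The second turns such an approximation into a container.

\begin{lemma}\label{lem:container}
For every $Z\subseteq\cF$ there is a family $\cC_2(Z)$ of at most $(2n+1)^{129t/d}$ subsets of $\cF$, each of size at most $n+t/2$, such that every independent set $M$ of size $n-t$ with $|M\triangle Z|\leq 10t$ is contained in a member of $\cC_2(Z)$.
\end{lemma}

\subsection{Reconstruction: Proof of Lemma~\ref{lem:main} given Lemmas~\ref{lem:rough} and~\ref{lem:container}}

Let $\cC$ consist of those members of $\bigcup_{Z\in\cC_1}\cC_2(Z)$ that contain an independent set of size $n-t$. Then $|\cC|\leq(2n+1)^{147t/d}$, and every $I\in\cI_t$ is contained in a member of $\cC$. So it suffices to show that each $C\in\cC$ contains at most $2^{n-0.12t}$ members of $\cI_t$.

Fix an independent set $M^*\subseteq C$ of size $n-t$, and note that $|C\setminus M^*|\leq 3t/2$. Let $I\in\cI_t$ be a subset of $C$, and put $J:=I\setminus M^*$. The set $J\cup(M^*\setminus N(J))$ is independent and contains $I$. By the definition of $\cI_t$, it has at most $n-t$ elements, and so
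\[
|M^*\setminus N(J)|\leq n-t-|J|.
\]
Since $I\setminus J\subseteq M^*\setminus N(J)$, each $J$ arises from at most $2^{n-t-|J|}$ sets $I$. The number of members of $\cI_t$ inside $C$ is therefore at most
\[
\sum_{J\subseteq C\setminus M^*}2^{n-t-|J|}
=2^{n-t}\Bigl(\frac32\Bigr)^{|C\setminus M^*|}
\leq 2^{n}\Bigl(\frac{27}{32}\Bigr)^{t/2}
\leq 2^{n-0.12t}.
\]
This proves Lemma~\ref{lem:main}.\qed

\subsection{Approximations: Proof of Lemma~\ref{lem:rough}}

We first construct, by a standard greedy procedure, a tree $T\subseteq\Gamma$ with at most $6n/d$ edges such that every vertex is within distance $2$ of $T$. Pick any vertex as the root. While some vertex is at distance more than $2$ from the current tree, pick a vertex at distance exactly $3$ (one exists because $\Gamma$ is connected) and attach it to the tree by a shortest path. The picked vertices are pairwise at distance at least $3$, so their neighborhoods are disjoint. Hence there are at most $2n/d$ of them, and each contributes at most three edges.

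For each vertex $v$, fix a path $P_v$ of length at most $2$ from $T$ to $v$. The tree and these paths do not depend on $M$.

Now let $M$ be an independent set of size $n-t$. For $z\in\cF$, let $a(z)$ be the number of vacant edges in $T+z$, and let $b(z)$ be the number of vertices $v$ such that $P_v+z$ contains a vacant edge. For uniformly random $z$, Fact~\ref{fact:vacant}(3) gives
\[
\E[d\cdot a(z)+b(z)]\leq d\cdot\frac{6n}{d}\cdot\frac tn+2n\cdot 2\cdot\frac tn=10t.
\]
So we can choose $z$ with $a(z)\leq 10t/d$ and $b(z)\leq 10t$. Record
\begin{itemize}
\item the element $z$,
\item whether the root of $T+z$ lies in $M$, and
\item the set of vacant edges of $T+z$.
\end{itemize}
Since $T$ has fewer than $2n$ edges and $t\geq d/4$, the number of possible records is at most
\[
2n\cdot 2\cdot(2n+1)^{10t/d}\leq(2n+1)^{2+10t/d}\leq(2n+1)^{18t/d}.
\]

For an edge $xy$, we have $y\in M$ if and only if $x\notin M$ and $xy$ is not vacant. Working outwards from the root, we see that the record determines which vertices of $T+z$ lie in $M$. For each $v$, we now guess whether $v+z\in M$ by starting from the end of $P_v+z$ in $T+z$ and assuming that membership in $M$ alternates along this path. Let $Z$ be the set of vertices guessed to be in $M$. It depends only on the record. The guess for $v+z$ is correct whenever $P_v+z$ has no vacant edge, so $|M\triangle Z|\leq b(z)\leq 10t$. We take $\cC_1$ to be the family of all sets $Z$ obtained in this way.\qed

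\subsection{Containers: Proof of Lemma~\ref{lem:container}}

For $W,F\subseteq\cF$, define
\[
\Phi(W,F):=\{v\in\cF\setminus N(F) : v\text{ has at most $d/3$ neighbors in }W\setminus N(F)\}.
\]

\begin{claim}\label{claim:greedy}
For every $W\subseteq\cF$ and every independent set $M$, there is a set $F\subseteq M$ with $|F|\leq 3|W\setminus M|/d$ and $M\subseteq\Phi(W,F)$.
\end{claim}

\begin{proof}
Start with $F=\emptyset$. While some $v\in M$ has more than $d/3$ neighbors in $W\setminus N(F)$, add $v$ to $F$. Each step removes more than $d/3$ vertices from $W\setminus N(F)$, and all of them lie in $W\setminus M$. This gives the bound on $|F|$. Since $M$ is disjoint from $N(F)$, we have $M\subseteq\Phi(W,F)$ when the process stops.
\end{proof}

Let $M$ be an independent set of size $n-t$ with $|M\triangle Z|\leq 10t$. We apply the claim twice.

Taking $W=Z$ gives a set $F_1\subseteq M$ with $|F_1|\leq 30t/d$ and $M\subseteq S:=\Phi(Z,F_1)$. The independent set $M':=M\cap Z$ has size at least $n-11t$, so by Fact~\ref{fact:vacant}(2) at most $11td$ edges are vacant for $M'$. Since $M'\subseteq Z\setminus N(F_1)$, every vertex of $S\setminus M$ has at most $d/3$ neighbors in $M'$, and hence lies in at least $2d/3$ of these edges. Thus
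\[
|S\setminus M|\leq\frac{2\cdot 11td}{2d/3}=33t.
\]

Taking $W=S$ now gives a set $F_2\subseteq M$ with $|F_2|\leq 99t/d$ and $M\subseteq C:=S\cap\Phi(S,F_2)$. Since $C\subseteq S\setminus N(F_2)$, every vertex of $C$ has at most $d/3$ neighbors in $C$. So every vertex of $C\setminus M$ sends at least $2d/3$ edges out of $C$. These edges are vacant for $M$, and each has only one end in $C$. By Fact~\ref{fact:vacant}(2),
\[
|C\setminus M|\leq\frac{td}{2d/3}=\frac{3t}{2},
\]
and therefore $|C|\leq n+t/2$.

Given $Z$, the set $C$ is determined by the pair $(F_1,F_2)$, for which there are at most $(2n+1)^{30t/d+99t/d}$ choices. We take $\cC_2(Z)$ to be the family of all sets $C$ obtained in this way.\qed

\appendix

\section{Cayley graphs with many independent sets}\label{sec:example}

Fix $c$ with $2<c<4$. We describe connected Abelian Cayley graphs on $2n$ vertices with degree $(c+o(1))\log n$ and $\omega(2^n)$ independent sets.

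Let $m$ be large and put $h:=\lceil (c/2)\log m\rceil$. Take $\cF=\mathbb{Z}_{2m}\times\mathbb{Z}_h$ and $D=\{-1,1\}\times\mathbb{Z}_h$. The graph $\Gamma$ is the cycle of length $2m$ with each vertex replaced by an independent block of size $h$. It is connected, with $n=mh$ and $d=2h=(c+o(1))\log n$.

The cycle of length $2m$ has $m^2$ independent sets of size $m-1$. Indeed, such a set leaves exactly one vacant edge in each of the two perfect matchings of the cycle, and each choice of these two edges comes from exactly one set. Choosing such a set, and then a nonempty subset of each of the corresponding $m-1$ blocks, we obtain
\[
i(\Gamma)\geq m^2(2^h-1)^{m-1}\geq 2^n\cdot m^2\,2^{-h}\,(1-m2^{-h}).
\]
Since $2^h=\Theta(m^{c/2})$ and $1<c/2<2$, the right-hand side is $\omega(2^n)$. Thus the constant $2000$ in Theorem~\ref{thm:main} cannot be replaced by any constant smaller than $4$. In particular, degree at least $(2+\epsilon)\log n$ does not suffice when $\epsilon<2$.

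\end{document}
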